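\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{\bf \Large Exceptional Cases in the Determination of the Metric by the Weyl and Energy-Momentum Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The space-times whose conformal class is not locally determined by their non-zero Weyl tensor are found. They are the conformally Kundt space-times of Petrov type $N$, together with one shearing family of type $N$ governed by a single differential equation. Outside these cases, at most two metrics share a given nowhere vanishing Weyl tensor and a given non-zero energy-momentum tensor of type $(1,1)$ or $(2,0)$. This bound needs no assumption on the matter and is attained. The eigenvalue condition of Ihrig, Hall and Sharif gives uniqueness as soon as it holds at one point.
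\end{abstract}

\section{Introduction}

This paper returns to the question of how far a space-time metric is fixed by its Weyl and energy-momentum tensors. Generic uniqueness, up to a constant factor, was established in [1,2]. Hall and Sharif [3], extending an argument of Ihrig [4], proved such uniqueness under two hypotheses. The first is that no non-empty open set has Petrov type $O$ or $N$. The second is that $\frac12$, $\frac14$ or $\frac16$ of the trace of the energy-momentum tensor is not an eigenvalue, according as that tensor is given in its $(0,2)$, $(1,1)$ or $(2,0)$ form.

The first hypothesis makes the Weyl tensor fix the conformal class. The algebraic freedom left in type $N$ is known, and examples show that it can occur [5,6]. Section 2 solves the differential problem of deciding exactly where it occurs. In particular, it never does so when the rays twist or are not geodesic. Section 3 shows that in the $(1,1)$ and $(2,0)$ forms the second hypothesis can be dropped at the cost of at most one further metric. Within a conformal class, the $(0,2)$ problem is that of preserving the Ricci tensor and has been treated in [7,8], and the vacuum case goes back to Brinkmann [9]. These two cases are included for completeness. Section 4 deals with particular sources and ends with the general result.

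Throughout, $M$ is a connected four-manifold and all metrics are smooth, of signature $(-+++)$. The Weyl tensor $C$ is always specified through its components $C^a{}_{bcd}$. The energy-momentum tensor $\mathcal T$, with components $T_{ab}$ and trace $T$, is identified with the Einstein tensor. The curvature convention is $(\nabla_a\nabla_b-\nabla_b\nabla_a)v_c=R_{abcd}v^d$. In type $N$, $l$ spans the principal null direction and its integral curves are called rays. Two algebraic results will be used.
\begin{itemize}
\item[(A)] Suppose $g$ and $g'$ have the same $C\ne0$ at a point. If the type is not $N$ then $g'=\Omega^2g$ there. If it is $N$ then $g'_{ab}=\Omega^2(g_{ab}+2h\,l_al_b)$ for some real $h$ [5,6].
\item[(B)] If $C\ne0$ and $k\ne0$, then $C_{abcd}k^d=0$ if and only if the type is $N$ and $k$ is proportional to $l$ (Bel's criterion, see [6]).
\end{itemize}

\section{Metric Ambiguities Left by the Weyl Tensor}

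The Newman--Penrose formalism is used in this section, with the commutators and Ricci identities of [10], equations (4.4) and (4.2) (see also [11]). Thus $D,\Delta,\delta$ are the derivatives along a null tetrad $l,n,m$, and the spin coefficients can be read off from
\begin{equation}\label{comm}
\begin{aligned}
\Delta D-D\Delta&=(\gamma+\bar\gamma)D+(\epsilon+\bar\epsilon)\Delta-(\bar\tau+\pi)\delta-(\tau+\bar\pi)\bar\delta,\\
\delta D-D\delta&=(\bar\alpha+\beta-\bar\pi)D+\kappa\Delta-(\bar\rho+\epsilon-\bar\epsilon)\delta-\sigma\bar\delta,\\
\delta\Delta-\Delta\delta&=-\bar\nu D+(\tau-\bar\alpha-\beta)\Delta+(\mu-\gamma+\bar\gamma)\delta+\bar\lambda\bar\delta,\\
\bar\delta\delta-\delta\bar\delta&=(\bar\mu-\mu)D+(\bar\rho-\rho)\Delta+(\alpha-\bar\beta)\delta-(\bar\alpha-\beta)\bar\delta.
\end{aligned}
\end{equation}
Adding $2h\,l_al_b$ to $g_{ab}$ amounts to replacing $\Delta$ by $\Delta+hD$. This is a generalized Kerr--Schild transformation, whose effect on the curvature has been studied for other purposes in, for example, [12,13]. The resulting change in a quantity $X$ is written $[X]$. The vectors $l^a,m^a$ and the covectors $l_a,m_a$ do not change. Hence a type $N$ tensor $C$ is preserved exactly when $[\Psi_0]=\dots=[\Psi_4]=0$.

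\subsection*{The rays are geodesic and twist-free}

Let $g$ and $g'$ have the same $C$. Work near a point at which $C\ne0$ and $g'$ is not a multiple of $g$. By (A) the type is $N$ nearby and $h\ne0$. Since $C$ is conformally invariant one may take $\Omega=1$, and $l$ may be scaled so that $h=\pm1$.

By (\ref{comm}), the coefficients $\kappa,\sigma,\rho,\epsilon,\tau,\pi$ are unchanged and $[\bar\alpha]=[\beta]=-h\kappa/2$. The Ricci identity for $D\sigma-\delta\kappa$ then gives $[\Psi_0]=-2h\kappa^2$, so $\kappa=0$. Put $\rho=\theta+i\omega$ and $e=\epsilon+\bar\epsilon$. Now (\ref{comm}) gives
\[
[\mu]=-h\rho,\qquad[\lambda]=-h\bar\sigma,\qquad[\gamma]=-h(\bar\epsilon+i\omega).
\]
The identities for $D\mu-\delta\pi$, $D\gamma-\Delta\epsilon$ and $\delta\alpha-\bar\delta\beta$ yield, respectively,
\begin{align*}
h[\Psi_2+2\Lambda]&=-(D+e)\rho+|\rho|^2+|\sigma|^2,\\
h[\Psi_2+\Phi_{11}-\Lambda]&=-(D+e)(e+i\omega),\\
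h[\Psi_2-\Phi_{11}-\Lambda]&=-\rho^2+|\sigma|^2+2\omega^2-2i\omega e.
\end{align*}
The identity for $D\rho$ gives $D\omega=(2\theta+e)\omega$, so the sum of these is
\begin{equation}\label{twist}
3h[\Psi_2]=-(D+e)(e+\theta)+2|\sigma|^2+4\omega^2-6i\omega(e+\theta).
\end{equation}
On the open set where $\omega\neq0$, the imaginary part forces $e+\theta=0$, and the real part is then positive. This is impossible, so $\omega=0$.

\subsection*{Adapted coordinates}

Now let $g$ be any type $N$ metric with geodesic, twist-free rays whose shear is either nowhere zero or identically zero. The rays generate null hypersurfaces $u=\mathrm{const}$. By solving a linear ordinary differential equation along them, rescale $g$ locally so that $\Phi_{00}=0$. As $\Psi_0=0$, the transverse Jacobi fields are then linear in an affine parameter $r$. The metric induced on $u=\mathrm{const}$ is therefore
\[
(1+L_1r)^2\omega_1^2+(1+L_2r)^2\omega_2^2,
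\]
with functions $L_i$ and one-forms $\omega_i$ independent of $r$.

Without shear, $L_1=L_2$, and this metric is conformal to $dx^2+dy^2$ in isothermal coordinates. With shear, $L_1\ne L_2$. Write $\omega_1=f_1dx$ and $\omega_2=f_2dy$ modulo $du$, with $f_i>0$. Divide $g$ by $(1+L_1r)^2f_1^2$ and put $s=(1+L_2r)f_2/((1+L_1r)f_1)$. Along each ray $ds/dr$ is a non-zero multiple of the conformal factor, so $s$ is an affine parameter for the new metric.

In both cases, then, $g$ is locally conformal to
\begin{equation}\label{form}
g_0=-2B\,du\,(ds-ZB\,du)+(dx-U\,du)^2+\Sigma^2(dy-V\,du)^2 .
\end{equation}
Here $\Sigma=1$ without shear and $\Sigma=s>0$ with shear. Since $s$ is affine, $B=e^{b(u,x,y)}$ after a choice of the sign of $u$. Take
\[
D=\partial_s,\quad \Delta=B^{-1}(\partial_u+U\partial_x+V\partial_y)+Z\partial_s,\quad \delta=(\partial_x+i\Sigma^{-1}\partial_y)/\sqrt2 .
\]
With coordinate subscripts denoting partial derivatives, (\ref{comm}) gives
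\begin{equation}\label{spin}
\begin{gathered}
\kappa=\epsilon=0,\quad \sigma=-\rho=\frac{\Sigma_s}{2\Sigma},\quad \alpha=\bar\beta=\frac\pi2,\quad \nu=-\bar\delta Z-Z\bar\delta b,\\
\tau-\bar\pi=-\delta b,\qquad \tau+\bar\pi=\frac{U_s+i\Sigma V_s}{\sqrt2\,B},\qquad \mu=\frac{U_x+V_y}{2B}+\sigma Z,\\
\lambda=\frac{U_x-V_y-i(U_y/\Sigma+\Sigma V_x)}{2B}-\sigma Z,\qquad
\gamma=-\frac{Z_s}2-\frac{i(U_y/\Sigma-\Sigma V_x)}{4B}.
\end{gathered}
\end{equation}
The Ricci identities give $\Psi_0=0$ and
\begin{align}
2\Psi_1&=D\bar\pi-\sigma(3\pi-\bar\pi),\label{p1}\\
\im\Psi_2&=-\im(\delta\pi+\sigma\lambda),\label{p2i}\\
3\re\Psi_2&=\re(D\gamma+D\mu-\delta\pi-2\sigma\lambda-2\tau\pi)-2|\pi|^2,\label{p2r}\\
\Psi_3&=-\tfrac12\Delta\pi+\bar\delta\gamma-\sigma\nu-(\tau+\tfrac12\bar\pi)\lambda+\tfrac12(\gamma+\bar\gamma-\mu)\pi-\bar\tau\gamma,\label{p3}\\
\Psi_4&=-\Delta\lambda+\bar\delta\nu-(2\mu+3\gamma-\bar\gamma)\lambda+(3\pi-\bar\tau)\nu.\label{p4}
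\end{align}
The transformation in (A) is now $Z\mapsto Z+F$ for some function $F$. It adds $2FB^2du^2$ to $g_0$ and $FD$ to $\Delta$, and the only changes in the spin coefficients are
\begin{equation}\label{change}
[\mu]=-[\lambda]=\sigma F,\qquad[\gamma]=-\tfrac12F_s,\qquad[\nu]=-\bar\delta F-F\bar\delta b .
\end{equation}

\subsection*{Rays without shear}

Say that an open set is of {\it class} $\N_0$ if it is of type $N$ with geodesic, twist-free and shear-free rays. By (\ref{form}), these are the type $N$ metrics that are locally conformal to Kundt metrics.

For such a metric, (\ref{p1}) and (\ref{p2i}) give $D\pi=0$ and $\im\delta\pi=0$. So locally $\pi=\bar\delta\chi$ for a real function $\chi(u,x,y)$. Take $F=te^{-2\chi}$ with $t$ constant. Then $\mu,\lambda,\gamma$ and $\Psi_0,\dots,\Psi_3$ are unchanged, and $[\nu]=F(\pi+\bar\tau)$. By (\ref{spin}), $D\lambda=B^{-1}\bar\delta\big(B(\pi+\bar\tau)\big)$. Hence
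\[
[\Psi_4]=-FD\lambda+(\bar\delta+3\pi-\bar\tau)[\nu]=F(\pi+\bar\tau)(\pi-\bar\tau-\bar\delta b)=0 .
\]
Thus {\it every} metric of class $\N_0$ shares $C$ locally with a one-parameter family of mutually non-conformal metrics.

\subsection*{Rays with shear}

Here $\sigma=1/(2s)$. Suppose that $C$ is preserved by a nowhere zero $F$. From (\ref{p2r}), $6[\Psi_2]=-F_{ss}+F_s/s$. So $F=F_0+F_2s^2$, with $F_0$ and $F_2$ independent of $s$. From (\ref{p3}), using $\Psi_1=0$,
\begin{align*}
2[\Psi_3]&=-\bar\delta(F_s)-F_s\bar\delta b+s^{-1}\big(\bar\delta F+F(\bar\delta b-\delta b)\big)\\
&=-\tfrac1{\sqrt2}\big\{s(F_{2x}+2b_xF_2)-s^{-1}F_{0x}-iF_{2y}+is^{-2}(F_{0y}+2b_yF_0)\big\}.
\end{align*}
Therefore
\begin{equation}\label{sep}
F_{0x}=(B^2F_0)_y=0,\qquad F_{2y}=(B^2F_2)_x=0 .
\end{equation}

The substitution $(u,s,x,y)\mapsto(-u,1/s,y,x)$, with division of the metric by $s^2$, preserves the form (\ref{form}) and interchanges $F_0$ and $F_2$. So assume $F_0\ne0$. The form is also preserved on passing to coordinates $X(u,x)$, $Y(u,y)$, $sX_x/Y_y$ and multiplying the metric by $X_x^2$. This replaces $B$ by $BX_xY_y$ and $F$ by $F/Y_y^2$. By (\ref{sep}) one can choose $Y_y=|F_0|^{1/2}$ and $X_x=|B^2F_0|^{-1/2}$. Applying (\ref{sep}) again in the new coordinates, one has
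\begin{equation}\label{norm}
B=1,\qquad F=\pm\big(1+c(u)s^2\big).
\end{equation}

It remains to solve $\Psi_1=\Psi_2=\Psi_3=[\Psi_4]=0$ under (\ref{norm}). Now $\tau=\bar\pi$, and $\Psi_1=0$ integrates to
\begin{equation}\label{UV}
\sqrt2\,\pi=ps+iqs^{-2},\qquad U=ps^2+U_0,\qquad V=qs^{-2}+V_0,
\end{equation}
where $p,q,U_0,V_0$ depend only on $u,x,y$. Equation (\ref{p2i}) becomes $4\im\Psi_2=V_{0x}-p_y+(U_{0y}-q_x)s^{-2}$. Hence
\begin{equation}\label{curl}
V_{0x}=p_y,\qquad U_{0y}=q_x,
\end{equation}
and this makes $\gamma$ real. Equation (\ref{p2r}) becomes
\[
Z_{ss}-Z_s/s=-4p^2s^2-4q^2s^{-4}-(U_{0x}-V_{0y})/s .
\]
Thus, with $Z_0$ and $Z_2$ independent of $s$,
\begin{equation}\label{Z}
Z=-\tfrac12p^2s^4-\tfrac12q^2s^{-2}+(U_{0x}-V_{0y})s+Z_0+Z_2s^2 .
\end{equation}
Next, (\ref{p3}) reads $-2\Psi_3=\Delta\pi+\bar\delta(Z_s-Z/s)+3\bar\pi\lambda+\mu\pi$. The terms with undifferentiated $Z$ cancel. So do the real terms in $s^3,s^{-3}$ and the imaginary terms in $s^2,s^{-4}$. The four remaining powers of $s$ give
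\begin{equation}\label{quad}
\begin{aligned}
-Z_{0x}&=2qp_y+pq_y,&\ -Z_{0y}&=q_u+U_0q_x+V_0q_y+q(2V_{0y}-U_{0x}),\\
-Z_{2y}&=2pq_x+qp_x,&\ -Z_{2x}&=p_u+U_0p_x+V_0p_y+p(2U_{0x}-V_{0y}).
\end{aligned}
\end{equation}

Finally put $\mu_0=\frac12(U_x+V_y)$ and $\lambda_0=\frac12(U_x-V_y)-i(p_ys+q_x/s)$. The terms of (\ref{p4}) quadratic in $Z$ cancel, because $\sigma_s=-2\sigma^2$. So for any $F(u,s)$,
\begin{equation}\label{d4}
[\Psi_4]=\sigma F_u-F\lambda_{0s}+F_s\lambda_0+2\sigma F(\mu_0-\lambda_0).
\end{equation}
For $F=1+cs^2$ this equals
\[
s\big(\tfrac12c'+cU_{0x}-p_x\big)+s^{-1}(V_{0y}-cq_y)+2i(p_y-cq_x).
\]
By (\ref{curl}) it vanishes exactly when $V_0-cq$ and $p-cU_0-\frac12c'x$ depend on $u$ alone. The first of these can be made zero by a $u$-dependent translation of $y$. Hence there are functions $f(u,x,y)$ and $k(u)$ with
\begin{equation}\label{pot}
U_0=f_x,\qquad q=f_y,\qquad V_0=cf_y,\qquad p=cf_x+\tfrac12c'x+k .
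\end{equation}
On substituting (\ref{pot}) into (\ref{quad}), the integrability conditions for $Z_0$ and $Z_2$ become $E=0$ and $cE=0$, respectively, where
\begin{equation}\label{pde}
E=f_{uxy}+f_xf_{xxy}-f_yf_{xxx}+cf_yf_{xyy}-\big(cf_x+\tfrac12c'x+k\big)f_{yyy}.
\end{equation}

Conversely, choose any $c(u)$ and $k(u)$ and any solution $f$ of $E=0$. Define $U,V,Z$ by (\ref{UV}), (\ref{Z}) and (\ref{pot}), with $Z_0,Z_2$ obtained from (\ref{quad}) by quadratures. Since $[\Psi_2]$, $[\Psi_3]$ and $[\Psi_4]$ are linear in $F$, the calculation shows that the metrics
\begin{equation}\label{family}
g_t=-2\,du\,ds+2\big(Z+t(1+cs^2)\big)du^2+(dx-U\,du)^2+s^2(dy-V\,du)^2
\end{equation}
have the same $C$ for all real $t$, with $\Psi_0=\dots=\Psi_3=0$. An arbitrary function of $u$ may be added to $Z_0$, so by (\ref{d4}) one can arrange that $\Psi_4\ne0$ at any given point.

Say that an open set is of {\it class} $\N_1$ if $C$ is nowhere zero on it and $g$ is locally conformal there to a metric (\ref{family}). Call $(M,g)$ {\it non-exceptional} if no non-empty open subset is of type $O$, of class $\N_0$ or of class $\N_1$. The results of this section are then as follows.

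\begin{theorem}
Let $g$ and $g'$ have the same $C$, and let $W$ be the open set on which $C\ne0$ and $g'$ is not a multiple of $g$. Then $W$ is of type $N$ with geodesic, twist-free rays. The part of $W$ where the shear is non-zero is of class $\N_1$, and there $g$ and $g'$ are locally conformal to two members of one family (\ref{family}). The interior of the rest of $W$ is of class $\N_0$.

Conversely, near each point of an open set of class $\N_0$ or $\N_1$ there is a one-parameter family of mutually non-conformal metrics with Weyl tensor $C$.

Consequently $C$ determines the conformal class on every open subset of $M$ if and only if $(M,g)$ is non-exceptional.
\end{theorem}

For the last assertion, note that in the non-exceptional case $W$ is empty and $C\ne0$ on a dense set. So $g'$ is a multiple of $g$ everywhere, by continuity. In type $O$ the conformal class is plainly undetermined.

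\section{Metric Ambiguities within a Conformal Class}

In this section $(M,g)$ is non-exceptional, and letters no longer have the meanings given to them in Section 2. Let $P_{ab}=\frac12(R_{ab}-\frac16Rg_{ab})$ and $J=P^a{}_a$, so that $T_{ab}=2(P_{ab}-Jg_{ab})$. Put $w=0,2,4$ when $\mathcal T$ is given in its $(0,2)$, $(1,1)$, $(2,0)$ form, respectively.

By Theorem 1, a metric with the same $C$ as $g$ has the form $g'=\phi^{-2}g$ with $\phi>0$. It has the same $\mathcal T$ exactly when $P'_{ab}=\phi^{-w}P_{ab}$. Write $\phi_a=\nabla_a\phi$ and $Q=\phi_a\phi^a$. By the conformal transformation law of $P$, the condition is
\begin{equation}\label{main}
\nabla_a\phi_b=A(\phi)P_{ab}+\frac{Q}{2\phi}\,g_{ab},\qquad A(\phi)=\phi^{1-w}-\phi .
\end{equation}
Along any curve this is an ordinary differential system for $(\phi,\phi_a)$. So two solutions that agree on a non-empty open set agree on $M$. In particular:
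\begin{itemize}
\item[(C)] Let $\phi$ be constant on a non-empty open set. If $w=0$, it is constant on $M$. If $w\ne0$ and $\mathcal T\not\equiv0$ on that set, then $\phi\equiv1$.
\end{itemize}
The two conservation laws give $(w+2)T_{ab}\phi^b=T\phi_a$ [3,4]. Equivalently,
\begin{equation}\label{eig}
P_{ab}\phi^b=\kappa J\phi_a,\qquad\kappa=\frac{w-1}{w+2}.
\end{equation}
If $T/(w+2)$ is not an eigenvalue at one point, then it is not one nearby, so $\phi$ is constant there and (C) applies.

In general, (\ref{main}) and (\ref{eig}) give
\begin{equation}\label{dQ}
d(Q/\phi)=2\kappa J\phi^{-1}A\,d\phi .
\end{equation}
So where $d\phi\ne0$, both $Q$ and $AJ$ are locally functions of $\phi$. The Ricci identity for $\phi_c$ is
\begin{equation}\label{ric}
\nabla_a\nabla_b\phi_c-\nabla_b\nabla_a\phi_c=C_{abcd}\phi^d+\kappa J(g_{ac}\phi_b-g_{bc}\phi_a)+\phi_bP_{ac}-\phi_aP_{bc}.
\end{equation}

\begin{lemma}\label{umb}
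There is no non-empty open set on which $d\phi\ne0$ and $P_{ab}=\alpha\phi_a\phi_b+\beta g_{ab}$ with $A\alpha$ and $A\beta$ functions of $\phi$.
\end{lemma}

\noindent{\it Proof.} On such a set $\nabla_a\phi_b=\alpha_1(\phi)\phi_a\phi_b+\beta_1(\phi)g_{ab}$ locally. By (\ref{ric}), $C_{abcd}\phi^d$ is a multiple of $g_{ac}\phi_b-g_{bc}\phi_a$. Being trace-free, it vanishes. Near a point where $C\ne0$, (B) shows that the type is $N$ and that $\phi^a$ is tangent to the rays. Differentiating $Q=0$ gives $\beta_1=0$. So $\phi_a$ is recurrent and the class is $\N_0$, a contradiction. $\square$

\medskip
In particular $\phi$ is constant if $\mathcal T\equiv0$.

Given a real null tetrad $l,n,x,y$, define the {\it order} of a tensor product of its members to be the number of factors $l$ minus the number of factors $n$. A tensor has order at least $j$ if all the terms in its expansion do. This property depends only on the direction of $l$. If $C$ has order at least 1, then $C_{abcd}l^bl^d=0$. If it has order at least 2, it is zero or of type $N$ with principal direction $l$.

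\begin{lemma}\label{ord}
Let $\xi$ be a spacelike vector orthogonal to $l$. If $C_{abcd}\xi^d$ has order at least $j$, then so has $C$.
\end{lemma}

\noindent{\it Proof.} Choose $n$ orthogonal to $\xi$, so that contraction with $\xi$ preserves order. The parts of $C$ of each order are its eigencomponents under boosts, and so have all the symmetries of a Weyl tensor. By (B), contraction with $\xi$ annihilates no non-zero part. $\square$

\medskip
Now let $w=2$ or $4$ and $\mathcal T\not\equiv0$. Suppose, for a contradiction, that $1,\phi_1,\phi_2$ are three distinct solutions of (\ref{main}). Work on a connected open set where $P\ne0$ and $C\ne0$, shrinking it whenever necessary. By (C) and the remark before it, one may assume there that $d\phi_i\ne0$, $A_i=A(\phi_i)\ne0$ and $\phi_1\ne\phi_2$.

\subsection*{Dependent factors}

Suppose first that $d\phi_1\wedge d\phi_2\equiv0$, and write $\phi=\phi_1$ and $\phi_2=f(\phi)$. The two equations (\ref{main}) give
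\[
\big(A(f)-f'A(\phi)\big)P_{ab}=f''\phi_a\phi_b+\frac Q2\Big(\frac{f'}\phi-\frac{f'^2}f\Big)g_{ab}.
\]
By Lemma \ref{umb} the coefficient on the left vanishes identically. Comparing ranks on the right then gives $f''=0$. Thus $f=a\phi+b$ with $a\ne0$, and $A(f)=aA(\phi)$ reads
\[
(a\phi+b)^{1-w}-b=a\phi^{1-w}.
\]
This is an identity between rational functions. Letting $\phi\to\infty$ gives $b=0$, and then $a=1$ since $f>0$. So $\phi_2=\phi_1$, a contradiction.

\subsection*{Independent factors}

One may therefore assume that the two gradients span a field $\Pi$ of two-planes, of constant causal character. By (\ref{dQ}), $J$ is a function of each $\phi_i$, and so is constant. Put $\lambda_i=Q_{ii}/(2\phi_i)+\kappa JA_i$, where $Q_{ij}=\phi_{ia}\phi_j^a$. Then
\[
dQ_{ij}=\lambda_i\,d\phi_j+\lambda_j\,d\phi_i,\qquad d\lambda_i=\kappa J\big((2-w)\phi_i^{-w}-2\big)d\phi_i .
\]
Since $dQ_{12}$ is closed, either $w=2$ or $J=0$. In both cases $\kappa J=J/4$ and $d\lambda_i=-\frac12J\,d\phi_i$. In particular the $Q_{ij}$ are polynomials in $\phi_1,\phi_2$.

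The tensor $S=P-\frac14Jg$ is trace-free and divergence-free, and it annihilates $\Pi$. Moreover $\nabla_a\phi_{ib}=\lambda_ig_{ab}+A_iS_{ab}$. With $Y_{abc}=\nabla_aS_{bc}-\nabla_bS_{ac}$, equation (\ref{ric}) becomes, for either solution,
\begin{equation}\label{int}
C_{abcd}\phi^d=AY_{abc}+(1-w)\phi^{-w}(\phi_aS_{bc}-\phi_bS_{ac}).
\end{equation}
Put $\xi_i=d\phi_i/A_i$, $b_i=\lambda_i/A_i$ and $a_i=(1-w)\phi_i^{-w}$, noting that $a_1\ne a_2$. Then
\begin{align}
\nabla_a\xi_{ib}&=b_ig_{ab}+S_{ab}-(a_i-1)\xi_{ia}\xi_{ib},\label{dxi}\\
C_{abcd}\xi_i^d&=Y_{abc}+a_i(\xi_{ia}S_{bc}-\xi_{ib}S_{ac}).\label{Cxi}
\end{align}
For $\xi=\xi_1-\xi_2$ and $\eta=a_1\xi_1-a_2\xi_2$, subtraction gives
\begin{equation}\label{diff}
C_{abcd}\xi^d=\eta_aS_{bc}-\eta_bS_{ac}.
\end{equation}

If $S$ vanished on an open set, $C$ would annihilate $\Pi$ there, contrary to (B). So assume $S\ne0$. The divergence of $S_{ab}\xi_1^b=0$ gives $S_{ab}S^{ab}=0$, and hence $\Pi$ is not timelike. If $\Pi$ is spacelike, it follows that
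\begin{equation}\label{rad}
S_{ab}=\Phi\,l_al_b
\end{equation}
for a null vector $l$ orthogonal to $\Pi$. The vector $\xi$ is then spacelike.

Both conclusions also hold if $\Pi$ is null, as will now be shown. Let $l=x_1\xi_1+x_2\xi_2$ span the null direction in $\Pi$. Since $S$ is trace-free, $S_{ab}=l_av_b+v_al_b$ with $v\in\Pi^\perp$. If $\xi$ were proportional to $l$ on an open set, then $A_2Q_{11}=A_1Q_{12}$ and $A_2Q_{12}=A_1Q_{22}$ there. As $A_2$ is not a polynomial in $\phi_2$, and $Q_{11}$ depends only on $\phi_1$, all the $Q_{ij}$ would vanish. This is impossible in Lorentz signature. So one may assume that $\xi$ is spacelike and $x_1+x_2\ne0$. By (\ref{diff}) and Lemma \ref{ord},
\begin{equation}\label{III}
C_{abcd}l^bl^d=0 .
\end{equation}
Let $\simeq$ denote equality modulo multiples of $S$, and put $S^2_{ac}=S_{ab}S^b{}_c$. By (\ref{dxi}), the tensor $X^j_{ac}=Y_{abc}\xi_j^b$ is symmetric and satisfies
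\[
X^j\simeq-S^2-\nabla_{\xi_j}S .
\]
By (\ref{Cxi}), $C_{abcd}\xi_j^b\xi_i^d\simeq X^j_{ac}$. The pair symmetry of $C$ gives $X^1\simeq X^2$, so write $X$ for either. Now apply $\nabla^a$ to (\ref{Cxi}), using (\ref{dxi}) and the Bianchi identity $\nabla^aC_{abcd}=Y_{cdb}$. The result is
\[
a_iX_{bc}+C_{abcd}S^{ad}\simeq\nabla^aY_{abc}+a_i\big(\nabla_{\xi_i}S-S^2\big)_{bc},
\]
that is,
\[
2a_i(X+S^2)_{bc}\simeq\nabla^aY_{abc}-C_{abcd}S^{ad}.
\]
The right side does not depend on $i$, so $X\simeq-S^2$. But (\ref{III}) says that $(x_1+x_2)^2X\simeq0$. Thus $S^2_{ab}=v_cv^c\,l_al_b$ is a multiple of $S_{ab}$. This forces $v$ to be proportional to $l$, and proves (\ref{rad}).

In both cases, (\ref{diff}), (\ref{rad}) and Lemma \ref{ord} show that the type is $N$ with principal direction $l$. Differentiating $l_b\xi_i^b=0$ gives $\xi_i^b\nabla_al_b=-b_il_a$. If $\Pi$ is spacelike, $l^\perp$ is spanned by $l$ and $\Pi$, so $\nabla_al_b$ vanishes on $l^\perp\times l^\perp$. If $\Pi$ is null, then $l^\perp=\Pi+\Pi^\perp$. For $y\in\Pi^\perp$, (\ref{dxi}) gives $y^b\nabla_al_b=(x_1b_1+x_2b_2)y_a$, and the choice $y=l$ shows that the coefficient is zero. So again $\nabla_al_b$ vanishes on $l^\perp\times l^\perp$. The rays are thus geodesic, twist-free and shear-free, and the class is $\N_0$. This contradiction proves the following.

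\begin{theorem}
If $(M,g)$ is non-exceptional, $\mathcal T\not\equiv0$ and $w=2$ or $4$, then at most one metric other than $g$ has the same $C$ and $\mathcal T$ as $g$.
\end{theorem}

\subsection*{The bound is attained}

Let $w=2j$ with $j=1$ or $2$. Given a metric $\hat g$ and a function $\chi>0$, put
\[
\psi_1^j=\cosh j\chi,\qquad\psi_2^j=\sinh j\chi,\qquad g_i=\psi_i^{-2}\hat g .
\]
With $P_i$ the tensor $P$ of $g_i$, and derivatives and norms taken in $\hat g$, one has
\[
\psi_i^wP_i=\psi_i^w\hat P+\tfrac1w\nabla d(\psi_i^w)-\psi_i^{w-2}\big((w-1)\,d\psi_i^2+\tfrac12|d\psi_i|^2\hat g\big).
\]
Here $\psi_1^w-\psi_2^w=1$ and $\psi_1^{w-2}d\psi_1^2-\psi_2^{w-2}d\psi_2^2=-d\chi^2$. So $g_1$ and $g_2$ have the same $\mathcal T$ exactly when
\begin{equation}\label{frame}
\hat P=-(w-1)\,d\chi^2-\tfrac12|d\chi|^2\hat g .
\end{equation}
Every conformally related pair with the same $\mathcal T$ arises locally in this way wherever its members differ.

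Take $\hat g=-dt^2+\sum_{i=1}^3 r_i(t)^2dx_i^2$ and $\chi=\chi(t)$. Then (\ref{frame}) is Einstein's equation for a comoving perfect fluid of density $3\dot\chi^2$ and pressure $-(2w+1)\dot\chi^2$. It is solved on an interval by
\[
\frac{\dot a}a=\sqrt{a^{2w-2}+a^{-6}},\qquad\dot\chi=a^{w-1},\qquad H_i=\frac{\dot r_i}{r_i}=\frac{\dot a}a+\frac{c_i}{a^3},
\]
with $(c_i)=(0,\sqrt3,-\sqrt3)$. Indeed these relations give, in turn, the Hamiltonian constraint, the conservation law and the isotropy of the stress.

The Weyl tensor is purely electric, by the reflection symmetries, and so is not of type $N$. It is nowhere zero, since otherwise the three spatial sectional curvatures $H_1H_2$, $H_1H_3$, $H_2H_3$ would be equal although the $H_i$ are distinct. Thus $g_1$ is non-exceptional. The factor $\psi_2/\psi_1$ is not constant, so $\mathcal T\not\equiv0$ by Lemma \ref{umb}. Hence exactly two metrics have these tensors $C$ and $\mathcal T$.

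For $w=0$, equation (\ref{dQ}) makes $Q/\phi$ constant, and (\ref{main}) gives the known condition $R_{abcd}\phi^d=0$ [7,8]. No finite bound holds in this form, even up to scale. For example, take the type $D$ metric $dz^2-dr^2+r^2h$, where $h$ is a Riemannian two-metric whose curvature is nowhere $-1$. Then $\phi=r^2-(z-z_0)^2$ solves (\ref{main}) for each $z_0$ wherever it is positive.

\section{Particular Matter Distributions}

Let $(M,g)$ still be non-exceptional. Say that $g$ is {\it determined} if every metric with the same $C$ and $\mathcal T$ equals $g$ when $w\ne0$, or is a constant multiple of $g$ when $w=0$.

For a perfect fluid with density $\rho$ and pressure $p$, the metric is determined if
\[
\rho+(w-1)p\ne0
\]
at a single point. Near that point $p\ne T/(w+2)$, so $\phi^a$ is proportional to the flow vector. If $d\phi\ne0$ on an open subset, then $P_{ab}=\alpha\phi_a\phi_b+\beta g_{ab}$ there, with $\alpha Q+4\beta=J$, $\alpha Q+\beta=\kappa J$ and $Q\neq0$. Since $Q$ and $AJ$ are functions of $\phi$, this contradicts Lemma \ref{umb}. Now (C) applies. This settles two cases that the eigenvalue test of [3] does not decide, namely $\rho+3p=0$ in the $(0,2)$ form and $5\rho+3p=0$ in the $(2,0)$ form.

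The metric is also determined for every source-free Maxwell field that is not identically zero. If the field is non-null at some point, then $T=0$ is not an eigenvalue there, and this suffices. Consider then the null case, left open in [3]. On an open set $P_{ab}=\Phi l_al_b$ with $\Phi>0$, and $l$ is geodesic and shear-free by the Mariot--Robinson theorem [11]. Suppose $d\phi\ne0$ on a connected open subset. As $J=0$, one has $l^a\phi_a=0$, the function $\lambda=Q/(2\phi)$ is constant, and (\ref{int}) holds with $S=P$.

If $\lambda\ne0$, then $\phi^a$ is spacelike and $\phi^b\nabla_al_b=-\lambda l_a$. The optical matrix of $l$ is therefore singular and, being shear-free, is zero. Scale $l$ so that $\Phi=1$. Then $\nabla_al_b=l_av_b+z_al_b$ with $v$ orthogonal to $l$, and the conservation law makes $z$ orthogonal to $l$. So $Y$ has order at least 2. By (\ref{int}) and Lemma \ref{ord}, the class is $\N_0$ wherever $C\ne0$, which is excluded.

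If $\lambda=0$, take $l_a=\phi_a$. Then $\nabla_al_b=A\Phi l_al_b$, the conservation law gives $l^a\nabla_a\Phi=0$, and (\ref{int}) becomes
\begin{equation}\label{max}
C_{abcd}l^d=A\,(l_b\nabla_a\Phi-l_a\nabla_b\Phi)\,l_c .
\end{equation}
Where $A\ne0$, applying $\nabla^a$ gives $\nabla^a\nabla_a\Phi=0$. Consider a spacelike two-surface in a level set of $\phi$. Its second fundamental form is proportional to $l$, so $\Phi$ is harmonic on it. It is flat by the Gauss equation, since $C_{abcd}l^al^d=0$. Write the Maxwell field as $l\wedge\zeta$. Maxwell's equations make $\zeta$ closed and coclosed on the surface, and $\Phi$ is a constant multiple of $|\zeta|^2$. The Laplacian of $|\zeta|^2$ on the flat surface is $2|\nabla\zeta|^2$, so $\Phi$ is constant on it. Thus the right side of (\ref{max}) always vanishes, and (B) again gives the excluded class $\N_0$. Hence $\phi$ is locally constant where $\Phi>0$, and (C) applies.

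In the $(1,1)$ form the matter may itself remove the ambiguity in the classes $\N_0$ and $\N_1$. If $T^a{}_b$ is self-adjoint for both $g_{ab}$ and $g_{ab}+2h\,l_al_b$ with $h\ne0$, then $l$ is an eigenvector of it. A perfect fluid with $\rho+p\ne0$ has no null eigenvector, and $T/4$ is not one of its eigenvalues. So by (A), (\ref{eig}) and (C), its metric is determined whenever $C\ne0$ on a dense set, whatever the Petrov type.

In general, however, neither class can be admitted. In $\N_0$, adding a constant to $H$ in a pp-wave $-2\,du\,dr+H(u,x,y)\,du^2+dx^2+dy^2$ changes neither $C$ nor any form of $\mathcal T$. In $\N_1$, the choice $f=c=k=Z_2=0$ in (\ref{family}) gives
\[
g_t=-2\,du\,ds+2\big(Z_0(u)+t\big)du^2+dx^2+s^2dy^2,
\]
with $\Psi_4=Z_0'/(2s)$ and $\mathcal T=-(Z_0'/s)\,du^2$. For $Z_0'<0$ this is cylindrical pure radiation of positive energy, and $C$ and all three forms of $\mathcal T$ are independent of $t$. A list of all the pairs inside these two classes that also share $\mathcal T$ is not attempted here.

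Collecting the above gives the general result.

\begin{theorem}
Suppose that no non-empty open subset of $(M,g)$ is of type $O$, of class $\N_0$ or of class $\N_1$. (Regions of type $N$ with twisting or non-geodesic rays are thus allowed.) Let $g'$ have the same $(1,3)$ Weyl tensor as $g$, and the same energy-momentum tensor in one of its three forms. Then $g'$ is conformal to $g$, and the following hold.
\begin{itemize}
\item[(i)] If $\mathcal T\equiv0$, then $g'$ is a constant multiple of $g$.
\item[(ii)] In the $(0,2)$ form, $g'$ is a constant multiple of $g$ if there is one point at which $R_{abcd}k^d=0$ implies $k=0$, or at which $\frac12T$ is not an eigenvalue of $\mathcal T$.
\item[(iii)] In the $(1,1)$ form (respectively, the $(2,0)$ form) with $\mathcal T\not\equiv0$, there is at most one such $g'$ other than $g$. There is none if, at one point, $\frac14T$ (respectively, $\frac16T$) is not an eigenvalue of $\mathcal T$.
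\end{itemize}
The bound in (iii) is attained in both forms, and neither $\N_0$ nor $\N_1$ can be omitted from the hypothesis.
\end{theorem}

\vspace{1cm}

\noindent{\bf \large References}

\begin{description}
\item{[1]} G.S. Hall and A.D. Rendall, J. Math. Phys. {\bf 28}, (1987), 1837.
\item{[2]} A.D. Rendall, J. Math. Phys. {\bf 29}, (1988), 1569.
\item{[3]} G.S. Hall and M. Sharif, {\it The Determination of the Metric by the Weyl and Energy-Momentum Tensors}, arXiv:gr-qc/0403117.
\item{[4]} E. Ihrig, Gen. Rel. Grav. {\bf 7}, (1976), 313.
\item{[5]} G.S. Hall, {\it On the converse of Weyl's conformal and projective theorems}, Publ. Inst. Math. (Beograd) {\bf 94(108)}, (2013), 55.
\item{[6]} G.S. Hall, {\it Symmetries and Curvature Structure in General Relativity} (World Scientific, Singapore, 2004).
\item{[7]} W. K\"uhnel and H.-B. Rademacher, Proc. Amer. Math. Soc. {\bf 123}, (1995), 2841.
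\item{[8]} J. Lafuente-L\'opez, {\it Ricci curvature and metric in causal spacetimes}, arXiv:2603.02027.
\item{[9]} H.W. Brinkmann, Math. Ann. {\bf 94}, (1925), 119.
\item{[10]} E.T. Newman and R. Penrose, J. Math. Phys. {\bf 3}, (1962), 566.
\item{[11]} H. Stephani, D. Kramer, M.A.H. MacCallum, C. Hoenselaers and E. Herlt, {\it Exact Solutions of Einstein's Field Equations}, 2nd ed. (CUP, Cambridge, 2003).
\item{[12]} J. Mart\'{\i}n and J.M.M. Senovilla, J. Math. Phys. {\bf 27}, (1986), 265.
\item{[13]} A. Srinivasan, {\it Algebraic and optical properties of generalized Kerr-Schild spacetimes in arbitrary dimensions}, arXiv:2501.00847.
\end{description}

\end{document}
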